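\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
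\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main*}{Main results}

\begin{document}

\title[Spectral measures of quantum graphs with unbounded data]{Empirical spectral measures of quantum graphs without uniformly bounded data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anantharaman, Ingremeau, Sabri and Winn proved that Benjamini-Schramm convergence of quantum graphs implies convergence of their empirical spectral measures, under uniform bounds on the degrees, lengths, potentials and vertex conditions. We replace these bounds by two uniform integrability conditions, which are necessary and sufficient if the conclusion is to survive negligible changes of the vertex conditions. Degrees and vertex conditions are unrestricted. When very short edges have a positive density $\theta$ and the potentials are bounded in mean, they create an additional measure of mass at most $\theta$, and every such measure occurs. For Kirchhoff conditions and non-negative potentials, the conclusion holds for all sequences with a given limit if and only if that limit almost surely has no end of finite volume.
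\end{abstract}

\maketitle

\section{Introduction}

Since the work of Kesten and McKay on regular graphs \cite{Ke,Mc}, it has been understood that the empirical spectral measure (ESM) of a large sparse graph is governed by its local geometry. The general statement uses the convergence introduced by Benjamini and Schramm \cite{BS,AL}: if the neighbourhood of a random vertex has a limiting law, then the ESM of the adjacency matrix tends to the expected spectral measure at the root of the limit. No further hypothesis is required. The degrees need not be bounded, and the limiting adjacency operator is almost surely essentially self-adjoint; see \cite[Section 2]{Bor}.

Anantharaman, Ingremeau, Sabri and Winn \cite{AISW} carried this theory over to quantum graphs. Let $\cQ_N$ be finite quantum graphs with edge sets $E_N$, total lengths $\cL_N$ and potentials $W_N$. Let $\mu_{\cQ_N}$ be the eigenvalue counting measure of the Schr\"odinger operator $H_{\cQ_N}$, divided by $\cL_N$. Their main theorem \cite[Theorem 3.12]{AISW} says that if $\cQ_N$ converges to a law $\PP$ on rooted quantum graphs, then
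\begin{equation}\label{e:goal}
\int_\R\chi\,\dd\mu_{\cQ_N}\longrightarrow \int_\R\chi\,\dd\mu_\PP:=\EE_\PP\big[\chi(H_\cQ)(\bx_0,\bx_0)\big]\qquad\text{for all }\chi\in C_c(\R).
\end{equation}
It assumes \emph{uniformly bounded data}. The degrees are bounded, the lengths lie in a fixed compact subset of $(0,\infty)$, the potentials are bounded in Lipschitz norm, and the Robin parts of the vertex conditions are bounded. This excludes Erd\H{o}s-R\'enyi graphs, exponentially distributed lengths, Gaussian potentials and Haar distributed vertex conditions.

In view of the discrete case, one might hope that \eqref{e:goal} needs no hypothesis. We show that this is false, even for the Kirchhoff Laplacian, and we determine what is needed. The central quantity is the density of vanishingly short edges,
\begin{equation}\label{e:theta}
\theta:=\lim_{\delta\downarrow0}\theta(\delta),\qquad \theta(\delta):=\limsup_{N\to\infty}\frac{\#\{e\in E_N: L_e\le\delta\}}{\cL_N}.
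\end{equation}
Here is a summary; the precise statements are in Section~\ref{sec:BS}.

\begin{main*}
Let $(\cQ_N)$ converge to $\PP$ in the sense of Benjamini-Schramm. The degrees, lengths and vertex conditions are arbitrary, and the potentials are integrable on each edge.
\begin{enumerate}[\rm 1.]
\item If $\theta<\infty$, the limiting operator is almost surely essentially self-adjoint.
\item If $\theta=0$, then \eqref{e:goal} holds if and only if the numbers of Dirichlet eigenvalues of single edges in bounded intervals, per unit length, are uniformly integrable. It suffices that $\int (W_N)_-=O(\cL_N)$. If $\theta>0$, the vertex conditions can be altered, without changing $\PP$, so that the ESM diverge.
\item If $\theta<\infty$ and $\int|W_N|=O(\cL_N)$, the limit points of the ESM obtainable by such alterations are exactly the measures $\mu_\PP+\sigma$ with $\sigma\ge0$ and $\sigma(\R)\le\theta$.
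\item Among graphs with Kirchhoff conditions and $W\ge0$, \eqref{e:goal} holds for every sequence converging to $\PP$ if and only if, almost surely, no end of the limit has finite volume for the measure $(1+W)\,\dd\bx$.
\end{enumerate}
\end{main*}

The proof in \cite{AISW} expands the Green's kernel in powers of an evolution operator, and uses the uniform bounds to control the series. We argue by compactness and uniqueness instead. The main tool is conservation of the probability current, which holds at every vertex for every self-adjoint condition. Together with the mass transport principle, it gives essential self-adjointness, and hence continuity of the Green's kernel. Tested against a random function on the vertices, it also shows that short edges carry on average at most one eigenvalue each in a bounded window, whereas counting boundary values only gives two. This yields the exact constant in the third result. The necessity in the fourth comes from comparing free and wired approximations of the same limit.

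Among later works, Kov\'acs and Sikolya \cite{KS} study the heat semigroup for Kirchhoff conditions, again with uniformly bounded data, and Breuer and Levi \cite{BL} consider the density of states for covers of one compact graph. On $\mathbb{Z}^d$ and on amenable Cayley graphs, with lengths bounded below, the counting functions are known to converge uniformly \cite{GLV,PSS}. That mode of convergence is stronger than the one studied here. Our comparison with decoupled Dirichlet edges is a local form of the one in \cite{GLV}.

Self-adjointness for general vertex conditions and lengths bounded below is treated in \cite{LSV}. Our probabilistic argument adapts the dimension count behind the discrete result, which goes back to Nelson \cite{Nel}; see \cite{AL,Bor}. Ends of finite volume were introduced by Kostenko, Mugnolo and Nicolussi \cite{KMN}, who showed that they are the only obstruction to $H^1=H^1_0$. On a fixed graph, the fact that shrinking edges can carry bounded eigenvalues is studied in \cite{BLSu,BC}. Short geodesics play a comparable role on hyperbolic surfaces; see \cite{GLN} for a uniform integrability condition in that setting.

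Section~\ref{sec:QG} fixes the notation, and Section~\ref{sec:BS} describes the topology and states the theorems. Section~\ref{sec:Green} deals with continuity of the Green's kernel and with self-adjointness. The convergence criterion is proved in Section~\ref{sec:Conv}, the description of limit points in Section~\ref{sec:Short}, and the Kirchhoff criterion in Section~\ref{sec:Kir}. Section~\ref{sec:Ex} contains examples. Basic facts about Green's kernels are collected in Appendix~\ref{sec:App}.

\section{Quantum graphs}\label{sec:QG}

\subsection{Metric graphs and quantum graphs}
Graphs $(V,E)$ are connected and locally finite, have at least one edge, and have no loops or multiple edges. As in \cite{AISW}, $d(v)$ is the degree of $v$ and $\cB$ is the set of oriented edges, or bonds. A bond $b$ has an origin $o(b)$, a terminus $t(b)$ and a reversal $\hat b$.

Given lengths $L_e\in(0,\infty)$, let $\cG$ be the disjoint union of the open edges, with Lebesgue measure $\dd\bx$. We write $\bx=(b,x)$ for the point of $b$ at distance $x$ from $o(b)$, and $f_b(x)=f(b,x)$. Multiplication by the indicator of an edge $e$, or of a set of edges $A$, is denoted by $\one_e$ or $\one_A$. Scalar products are linear on the right. For a measure $\mu$ we write $\mu(\chi)=\int\chi\,\dd\mu$.

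\begin{definition}
A \emph{quantum graph} $\cQ=(V,E,L,W,U)$ consists of a graph with lengths, a function $W:\cG\to\R$ which is integrable on each edge, and for each $v\in V$ a unitary matrix $U_v$ indexed by the bonds with origin $v$. It is \emph{finite} if $E$ is finite. Its total length is $\cL(\cQ)=\sum_eL_e$.
\end{definition}

No bounds are imposed, even within one infinite graph. We put
\[
W_-=\max(-W,0),\qquad w_e=\int_e|W|,\qquad \kappa_e=\max(L_e,L_e^{-1},w_e).
\]

\subsection{The Schr\"odinger operator}
Let $\tau f=-f''+Wf$. Let $\cD_e$ be the space of functions $f$ on $e$ such that $f$ and $f'$ are absolutely continuous up to the endpoints and $\tau f\in L^2(e)$. By Lemma~\ref{lem:edge},
\begin{equation}\label{e:edge}
\sup_e\,(|f|+|f'|)\le C(k)\big(\|f\|_{L^2(e)}+\|\tau f\|_{L^2(e)}\big)\qquad\text{if }f\in\cD_e\text{ and }\kappa_e\le k.
\end{equation}
With $F=(f_b(0))_{o(b)=v}$ and $F'=(f_b'(0))_{o(b)=v}$, the vertex condition at $v$ is
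\begin{equation}\label{e:vc}
U_v(F-\ii F')=F+\ii F'.
\end{equation}
This is the parametrization used in \cite{AISW}, and it covers all self-adjoint vertex conditions \cite[Theorem 1.4.4]{BK}. The Kirchhoff condition asks that $f$ be continuous at $v$ and that the entries of $F'$ sum to zero. A diagonal $U_v$ decouples the edges at $v$, and can impose any Dirichlet or real Robin condition on each of them.

The \emph{current} of $f$ along a bond is $j_b(f)=\Im\big(\overline{f_b(0)}f_b'(0)\big)$. Taking norms in \eqref{e:vc}, and integrating by parts on the edge $e$ of $b$, we get
\begin{equation}\label{e:current}
\sum_{b:\,o(b)=v}j_b(f)=0,\qquad\qquad j_b(f)+j_{\hat b}(f)=\Im\langle f,\tau f\rangle_{L^2(e)}.
\end{equation}

Let $H^{\max}$ act as $\tau$ on the functions $f\in L^2(\cG)$ which lie in every $\cD_e$, satisfy \eqref{e:vc} at every vertex, and have $\tau f\in L^2(\cG)$. Let $H^0$ be its restriction to functions supported on finitely many edges. The solutions $(F,F')$ of \eqref{e:vc} form a Lagrangian subspace, and each is attained by a function supported arbitrarily near $v$. Integration by parts therefore gives $(H^0)^*=H^{\max}$.

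We call $\cQ$ \emph{essentially self-adjoint} if $H^0$ is. This means that $\cN_z:=\ker(H^{\max}-z)$ vanishes for $z=\pm\ii$, and then it vanishes for all non-real $z$. In this case we put $H_\cQ=H^{\max}$. Finite quantum graphs are essentially self-adjoint and have discrete spectrum. Their ESM is
\[
\mu_\cQ=\frac1{\cL(\cQ)}\sum_k\delta_{\lambda_k},
\]
where the eigenvalues $\lambda_k$ of $H_\cQ$ are repeated according to multiplicity.

Any self-adjoint extension $H$ of $H^0$ has a Green's kernel $G_z(\bx,\by)$ and, at each $\bx\in\cG$, a spectral measure $\mu_\bx$; see Lemma~\ref{lem:green}. With $\mu_e=\int_e\mu_\bx\,\dd\bx$, we have
\begin{equation}\label{e:mu}
\Im G_z(\bx,\bx)=\int_\R\frac{\Im z\;\dd\mu_\bx(\lambda)}{|\lambda-z|^2},\qquad \mu_\bx(\chi)=\chi(H)(\bx,\bx),\qquad\mu_e(\chi)=\Tr\big(\one_e\chi(H)\one_e\big).
\end{equation}
Finally, $H_e^{\mathrm D}$ denotes $\tau$ on the single edge $e$ with Dirichlet conditions, and $n_e$ is the counting measure of its eigenvalues.

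\section{Benjamini-Schramm convergence for quantum graphs}\label{sec:BS}

\subsection{Convergence of graphs}
A \emph{root} is a pair $\bx_0=(b_0,x_0)$ with $0<x_0<L_{b_0}$, and $e_0$ denotes its edge. The ball $B_r$ is the subgraph formed by the edges with an endpoint at combinatorial distance at most $r$ from $o(b_0)$.

\begin{definition}
We say that $(\cQ_n,\bx_n)\to(\cQ,\bx_0)$ if there are $r_n\to\infty$ and isomorphisms from the ball $B_{r_n}$ of $\cQ$ onto that of $\cQ_n$, matching the root bonds, with the following property. Under these identifications, the position of the root, each length $L_e$ and each matrix $U_v$ converge, and each rescaled potential $W_b(L_b\,\cdot)$ converges in $L^1(0,1)$.
\end{definition}

This is the usual local topology on marked graphs \cite{AL}. It makes the set $\mathbf Q_*$ of isomorphism classes of rooted quantum graphs a Polish space. For a finite $\cQ$, set
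\[
\nu_\cQ=\frac1{2\cL(\cQ)}\sum_{b\in\cB}\int_0^{L_b}\delta_{[\cQ,(b,x)]}\,\dd x.
\]
A sequence of finite quantum graphs \emph{converges to $\PP$ in the sense of Benjamini-Schramm} if $\nu_{\cQ_N}\to\PP$ weakly. We then write $\cQ_N\to\PP$. In \cite{AISW} the potentials are compared in the uniform norm, so convergence in their sense implies convergence in ours. We abbreviate $\nu_N=\nu_{\cQ_N}$ and $\cL_N=\cL(\cQ_N)$, and write $\EE_N$ and $\EE$ for expectation under $\nu_N$ and $\PP$. Since the laws of $L_{e_0}$ are tight in $(0,\infty)$, a convergent sequence has $\inf_N\cL_N>0$.

\begin{lemma}\label{lem:mtp}
Let $\cQ_N\to\PP$. Under $\PP$, the root is uniformly distributed on its edge. Moreover, every Borel function $\Phi\ge0$ of a quantum graph with two marked edges satisfies the mass transport principle
\begin{equation}\label{e:mtp}
\EE\Big[\frac1{L_{e_0}}\sum_{e}\Phi(\cQ,e_0,e)\Big]=\EE\Big[\frac1{L_{e_0}}\sum_e\Phi(\cQ,e,e_0)\Big].
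\end{equation}
In particular, a property which holds almost surely for $e_0$ holds almost surely for all edges.
\end{lemma}

\begin{proof}
Both assertions hold for $\nu_N$. The first passes to the limit because averaging over the root edge preserves bounded continuous functions. For the second, fix $k$ and $k'$. Consider the open set where the marked edges are within distance $k$ of each other, are longer than $1/k$, and each have at most $k'$ edges within distance $k$. If $\Phi$ is bounded, continuous and vanishes off this set, both integrands in \eqref{e:mtp} are bounded and continuous, so the identity passes to the limit. Such functions determine the $\sigma$-finite measures defined by the two sides. For the last claim, let $\Phi$ be the indicator that the second edge fails the property.
\end{proof}

We call a sequence of vertex sets $Z_N$ of $\cQ_N$ \emph{negligible} if $\nu_N(B_r\text{ meets }Z_N)\to0$ for every $r$. Modifying the graphs at negligible sets of vertices does not change the limit.

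\begin{lemma}\label{lem:negl}
Let $\cQ_N\to\PP$. Then $(Z_N)$ is negligible in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $Z_N$ consists of endpoints of edges of length at most $\delta_N$, where $\delta_N\to0$;
\item $|Z_N|=o(\cL_N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The laws of the shortest edge length in $B_r$ are tight in $(0,\infty)$, which gives (a). For (b), the roots whose ball $B_r$ contains a given vertex all lie in the ball $B_{2r+2}$ of any one of them. Hence, for every $T$,
\[
\nu_N(B_r\text{ meets }Z_N)\le\nu_N(B_{2r+2}\text{ has total length}>T)+T|Z_N|/\cL_N,
\]
and we conclude by tightness.
\end{proof}

\begin{definition}
A \emph{variant} of $(\cQ_N)$ is a sequence obtained by changing the matrices $U_v$ at a negligible sequence of vertex sets.
\end{definition}

The number $\theta$ of \eqref{e:theta} is the same for all variants. Since
\[
\#\{e\in E_N:L_e\le\delta\}/\cL_N=\EE_N\big[L_{e_0}^{-1}\one_{\{L_{e_0}\le\delta\}}\big],
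\]
we have $\theta=0$ exactly when $L_{e_0}^{-1}$ is uniformly integrable under the $\nu_N$. Likewise $\theta<\infty$ exactly when $|E_N|=O(\cL_N)$, and then any limit satisfies $\EE[L_{e_0}^{-1}]<\infty$ by Fatou's lemma.

The next statement is the counterpart of the compactness result \cite[Corollary 3.7]{AISW}. Its proof follows the discrete one in \cite{BLS}.

\begin{proposition}
Let $(\cQ_N)$ be any sequence of finite quantum graphs with $\theta=0$. Then $(\nu_N)$ is relatively compact if and only if the laws of $\big(L_{b_0},W_{b_0}(L_{b_0}\cdot),d(o(b_0))\big)$ are tight in $(0,\infty)\times L^1(0,1)\times\N$.
\end{proposition}

\begin{proof}
Necessity is clear. For $A\subset E_N$, let $p(A)=\nu_N(e_0\in A)$, and let $A^+$ be the set of edges sharing a vertex with an edge of $A$. Let $D_k$ be the set of edges which are longer than $k$ or have an endpoint of degree above $k$. Then
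\[
p(A^+)\le p(D_k)+\frac{2k^2|A|}{\cL_N}\le p(D_k)+2k^2\Big(\frac{\#\{e:L_e\le\delta\}}{\cL_N}+\frac{p(A)}\delta\Big).
\]
Choosing $k$ and then $\delta$, we see that $p(A^+)\to0$ as $p(A)\to0$, uniformly in $N$. Fix $\varepsilon>0$. By iteration, there are compact sets $K_r$ such that, with $\nu_N$-probability at least $1-\varepsilon2^{-r}$, the triples of all bonds of $B_r$ lie in $K_r$. The rooted graphs with this property for all $r\ge1$, and with $x_0/L_{b_0}\in[\varepsilon,1-\varepsilon]$, have probability at least $1-3\varepsilon$. They form a relatively compact set, by a diagonal argument and compactness of the unitary groups. Prokhorov's theorem applies.
\end{proof}

\subsection{Spectral theory}
Let $\mathbf S\subset\mathbf Q_*$ be the set of essentially self-adjoint rooted quantum graphs. Our first result extends \cite[Theorem 3.9]{AISW} from uniformly bounded data to all of $\mathbf S$.

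\begin{theorem}\label{th:cont}
For $z\in\C\setminus\R$ and $\chi\in C_c(\R)$, the functions $G_z(\bx_0,\bx_0)$, $\mu_{\bx_0}(\chi)$ and $X_\chi:=\mu_{e_0}(\chi)/L_{e_0}$ are continuous on $\mathbf S$.
\end{theorem}

\begin{theorem}\label{th:sa}
If $\cQ_N\to\PP$ and $\EE[L_{e_0}^{-1}]<\infty$, then $\PP(\mathbf S)=1$.
\end{theorem}

Thus the measure $\mu_\PP:=\EE[\mu_{\bx_0}]$ is well defined whenever $\theta<\infty$. Vague convergence will always mean convergence against $C_c(\R)$ to a locally finite measure. We can now state the main theorem.

\begin{theorem}\label{th:main}
Let $(\cQ_N)$ be any sequence of finite quantum graphs with $\cQ_N\to\PP$.
\begin{enumerate}[\rm(i)]
\item Suppose $\theta=0$. Then $\mu_{\cQ_N}\to\mu_\PP$ vaguely if and only if
\begin{equation}\label{e:W}
\lim_{t\to\infty}\ \sup_N\ \frac1{\cL_N}\sum_{e\in E_N:\ n_e(I)>tL_e}n_e(I)=0\qquad\text{for every compact interval }I.
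\end{equation}
\item Suppose $\theta>0$. Then the ESM of some variant of $(\cQ_N)$ do not converge vaguely.
\end{enumerate}
Consequently, \eqref{e:goal} holds for all variants of $(\cQ_N)$ if and only if $\theta=0$ and \eqref{e:W} holds.
\end{theorem}

Both conditions depend only on the list of edges, with their lengths and potentials. They do not depend on how the edges are joined.

\begin{corollary}\label{cor:main}
Let $\cQ_N\to\PP$, with $\theta=0$ and $\int_{\cG_N}(W_N)_-=O(\cL_N)$. Then for all $\chi\in C_c(\R)$,
\[
\lim_{N\to\infty}\mu_{\cQ_N}(\chi)=\EE\big[\chi(H_\cQ)(\bx_0,\bx_0)\big]=\lim_{\varepsilon\downarrow0}\frac1\pi\int_\R\chi(\lambda)\,\EE\big[\Im G_{\lambda+\ii\varepsilon}(\bx_0,\bx_0)\big]\,\dd\lambda.
\]
\end{corollary}

This contains \cite[Theorem 3.12]{AISW}. The next result describes what can happen when $\theta>0$.

\begin{theorem}\label{th:defect}
Let $\cQ_N\to\PP$, with $\theta<\infty$ and $\int_{\cG_N}|W_N|=O(\cL_N)$. Then $(\mu_{\cQ_N})$ is vaguely relatively compact, and its limit points belong to
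\[
\{\mu_\PP+\sigma:\ \sigma\text{ a positive measure with }\sigma(\R)\le\theta\}.
\]
Conversely, every measure in this set is a limit point of the ESM of some variant of $(\cQ_N)$.
\end{theorem}

If the vertex conditions are required to be Kirchhoff, no assumption on $\theta$ is needed. By a \emph{Kirchhoff graph} we mean a quantum graph with Kirchhoff conditions at all vertices and $W\ge0$. Any other uniform lower bound on $W$ reduces to this one by a shift. Let $\cF$ be the Hilbert space of functions which are $H^1$ on each edge, continuous at the vertices, and satisfy
\[
\|f\|_\cF^2:=q(f,f)+\|f\|^2<\infty,\qquad q(f,g)=\int_\cG\big(\overline{f'}g'+W\overline fg\big).
\]
For a Kirchhoff graph, we let $H_\cQ$ be the operator of the closed form $q$ on $\cF$. It is a self-adjoint extension of $H^0$, so this agrees with the earlier definition on $\mathbf S$. It gives a meaning to $\mu_\PP$ for every limit of Kirchhoff graphs.

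We say that $\cQ$ has an \emph{end of finite volume} if deleting finitely many edges leaves a component which has infinitely many edges and on which $\int(1+W)<\infty$. For $W=0$ this is the notion of \cite{KMN}.

\begin{theorem}\label{th:kir}
Let $\PP$ be a Benjamini-Schramm limit of finite Kirchhoff graphs. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\PP$-almost surely, $\cQ$ has no end of finite volume.
\item $\mu_{\cQ_N}\to\mu_\PP$ vaguely for every sequence of finite Kirchhoff graphs with $\cQ_N\to\PP$.
\end{enumerate}
If {\rm(a)} fails and $\cL(\cQ)=\infty$ almost surely, there is a sequence of finite Kirchhoff graphs converging to $\PP$ whose ESM have no vague limit.
\end{theorem}

An end of finite volume contains a ray of finite length. So (a) holds whenever the limit is almost surely a complete metric space.

\section{Continuity of Green's kernel and self-adjointness}\label{sec:Green}

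\begin{proof}[Proof of Theorem~\ref{th:cont}]
Let $(\cQ_n,\bx_n)\to(\cQ,\bx_0)$ in $\mathbf S$. Each edge of $\cQ$ corresponds to an edge of $\cQ_n$ for large $n$, and we compare functions on the two by rescaling. Let $g_n=G_z^{\cQ_n}(\cdot,\bx_n)$. By Lemma~\ref{lem:green}, $\|g_n\|$ is bounded, $g_n$ satisfies the vertex conditions of $\cQ_n$, and $g_n=g_n^{\mathrm D}+u_n$. Here $g_n^{\mathrm D}$ is the Dirichlet Green's function of the root edge with pole $\bx_n$, and $\tau u_n=zu_n$ on every edge.

By Gronwall's lemma, solutions of $\tau u=zu$ on an edge depend continuously, in $C^1$, on their initial values, on the length, and on the rescaled potential in $L^1$. The usual formula for $g_n^{\mathrm D}$ in terms of two solutions shows that it converges to the corresponding function $g^{\mathrm D}$ for $\cQ$, in $H^1$ and together with its boundary derivatives. In particular $\|u_n\|$ is bounded. By \eqref{e:edge}, the initial values of $u_n$ on each fixed edge are bounded. So any subsequence has a further subsequence along which $u_n$ converges in $C^1$ on every edge, to a solution $u$ of $\tau u=zu$.

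The function $g=g^{\mathrm D}+u$ satisfies the vertex conditions of $\cQ$, because the matrices $U_v$ converge. It lies in $L^2(\cG)$ by Fatou's lemma. Therefore $g-G^\cQ_z(\cdot,\bx_0)\in\cN_z=\{0\}$. Since the subsequence was arbitrary, $G_z^{\cQ_n}(\bx_n,\bx_n)\to G_z^\cQ(\bx_0,\bx_0)$.

By \eqref{e:mu}, the Poisson integrals of the measures $\mu_{\bx_n}$ converge to that of $\mu_{\bx_0}$ throughout the upper half-plane. This implies vague convergence. Finally, $X_\chi=\int_0^1\mu_{(b_0,tL_{b_0})}(\chi)\,\dd t$. By Lemma~\ref{lem:green}, the integrand is bounded in terms of $\chi$ and an upper bound for $\kappa_{e_0}$. So $X_\chi$ is continuous by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sa}]
Fix $z=\pm\ii$ and $k\ge1$, and let $A=\{e:\kappa_e>k\}$. We first show that $\one_A$ is injective on $\cN_z$. Suppose $u\in\cN_z$ vanishes on $A$. By \eqref{e:edge}, we have $|j_b(u)|\le4C(k)^2\|u\|^2_{L^2(e)}$ for every bond $b$ with edge $e$. Thus $\sum_bj_b(u)$ converges absolutely. By \eqref{e:current}, it equals $0$ when grouped by vertices, and $\Im z\,\|u\|^2$ when grouped by edges. Hence $u=0$.

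Let $\Pi$ be the orthogonal projection onto $\cN_z$, and let $J$ be the partial isometry in the polar decomposition of $T=\one_A\Pi$. These operators do not depend on the root. They depend measurably on $\cQ$. Indeed, $\Pi$ is the strong limit of the projections obtained by imposing the vertex conditions only within distance $r$ of the root, and $J$ is the strong limit of $T(T^*T+\varepsilon)^{-1/2}$. In particular, $\mathbf S$ is a Borel set.

By injectivity, $J^*J=\Pi$. The range of $J$ consists of functions which vanish off $A$ and solve $\tau u=zu$ on each edge. These solutions form a two-dimensional space on each edge, so $\Tr(\one_eJJ^*\one_e)\le2\cdot\one_{\{e\in A\}}$. We apply \eqref{e:mtp} to the squared Hilbert-Schmidt norm $\Phi(\cQ,e,e')=\|\one_{e'}J\one_e\|_{\mathrm{HS}}^2$, and obtain
\[
\EE\Big[\frac{\Tr(\one_{e_0}\Pi\one_{e_0})}{L_{e_0}}\Big]=\EE\Big[\frac{\Tr(\one_{e_0}JJ^*\one_{e_0})}{L_{e_0}}\Big]\le2\,\EE\big[L_{e_0}^{-1}\one_{\{\kappa_{e_0}>k\}}\big].
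\]
The right side tends to $0$ as $k\to\infty$. Thus $\Pi\one_{e_0}=0$ almost surely, and $\Pi=0$ almost surely by Lemma~\ref{lem:mtp}.
\end{proof}

The first paragraph of this proof also shows that every graph with $\sup_e\kappa_e<\infty$ is essentially self-adjoint. This covers the graphs of \cite{AISW}.

\section{Convergence of empirical measures}\label{sec:Conv}

\subsection{Comparison with a single edge}

\begin{lemma}\label{lem:comp}
Let $e$ be an edge of an essentially self-adjoint quantum graph.
\begin{enumerate}[\rm(i)]
\item If $\chi\in C_c^\infty(\R)$, or if $\chi(\lambda)=(1+\lambda^2)^{-1}$, then $|\mu_e(\chi)-n_e(\chi)|\le C_\chi$, where $C_\chi$ depends only on $\chi$.
\item For $\Lambda\ge0$, we have $n_e((-\infty,\Lambda])\le\frac12\big(\Lambda L_e^2+L_e\int_eW_-\big)^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operator $\one_e(H_\cQ-z)^{-1}\one_e-(H_e^{\mathrm D}-z)^{-1}$ on $L^2(e)$ takes its values among the solutions of $\tau u=zu$. So it has rank at most $2$, and its trace norm is at most $4/|\Im z|$. Its imaginary part at $z=\ii$ gives the claim for $(1+\lambda^2)^{-1}$. For $\chi\in C_c^\infty(\R)$, take a compactly supported almost analytic extension $\tilde\chi$. The Helffer-Sj\"ostrand formula \cite[Section 2.2]{Dav} gives the claim with $C_\chi=\frac4\pi\int_\C|\bar\partial\tilde\chi(z)|\,|\Im z|^{-1}\,\dd^2z<\infty$.

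(ii) Suppose the $k$-th Dirichlet eigenvalue $\lambda$ is at most $\Lambda$. Its eigenfunction $f$ has $k$ nodal intervals. On each of them, say $J$, we have Lyapunov's inequality:
\[
\frac4{|J|}\sup_J|f|^2\le\int_J|f'|^2=\int_J(\lambda-W)|f|^2\le\sup_J|f|^2\int_J(\Lambda+W_-).
\]
So $2\le|J|^{1/2}\big(\int_J(\Lambda+W_-)\big)^{1/2}$. Now sum over $J$ and use the Cauchy-Schwarz inequality.
\end{proof}

\subsection{Proof of the main result}
We will use the following standard fact. If non-negative integrable random variables converge in law, then their means converge to the mean of the limit, and the latter is finite, if and only if the variables are uniformly integrable.

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) Let $0\le\chi\in C_c(\R)$. By \eqref{e:mu} and Lemma~\ref{lem:mtp},
\begin{equation}\label{e:means}
\EE_N[X_\chi]=\mu_{\cQ_N}(\chi),\qquad\EE[X_\chi]=\mu_\PP(\chi).
\end{equation}
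The measures $\nu_N$ and $\PP$ are carried by $\mathbf S$, by Theorem~\ref{th:sa}. So Theorem~\ref{th:cont} shows that the law of $X_\chi$ under $\nu_N$ converges to its law under $\PP$. Hence $\mu_{\cQ_N}\to\mu_\PP$ vaguely if and only if every $X_\chi$ is uniformly integrable. By domination, it is enough to consider smooth $\chi$. For these, Lemma~\ref{lem:comp} gives
\[
\big|X_\chi-n_{e_0}(\chi)/L_{e_0}\big|\le C_\chi/L_{e_0},
\]
and the right side is uniformly integrable because $\theta=0$. So the condition is that $n_{e_0}(\chi)/L_{e_0}$ be uniformly integrable for all such $\chi$. By domination again, this is equivalent to uniform integrability of $n_{e_0}(I)/L_{e_0}$ for all compact $I$, which is \eqref{e:W}.

(ii) We may assume that $\mu_{\cQ_N}$ has a vague limit $\mu$, since otherwise there is nothing to prove. Choose $\lambda\in\R$ with $\mu(\{\lambda\})=0$. There are $c>0$ and a subsequence $(N_k)$, with infinite complement, such that $\cQ_{N_k}$ has at least $c\cL_{N_k}$ edges of length at most $1/k$. Their endpoints are negligible by Lemma~\ref{lem:negl}.

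On each of these edges, pick a non-zero real solution of $\tau u=\lambda u$. At their endpoints, use diagonal matrices $U_v$ for which the chosen solutions satisfy the boundary conditions. The ESM of the resulting variant give mass at least $c$ to $\{\lambda\}$ along $(N_k)$. Along the complement they converge to $\mu$. So they have no vague limit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $I\subset[-\Lambda,\Lambda]$, Lemma~\ref{lem:comp}(ii) gives
\[
\EE_N\big[(n_{e_0}(I)/L_{e_0})^2\big]\le\frac14\Big(\Lambda+\frac1{\cL_N}\int_{\cG_N}(W_N)_-\Big)=O(1).
\]
This implies \eqref{e:W}, and hence the first equality. The two parts of the lemma also give $\int(1+\lambda^2)^{-1}\dd\mu_e\le C(1+L_e+\int_eW_-)$. Summing over $E_N$ and letting $N\to\infty$, we get $\int(1+\lambda^2)^{-1}\dd\mu_\PP<\infty$. By \eqref{e:mu}, $\frac1\pi\EE[\Im G_z(\bx_0,\bx_0)]$ is the Poisson integral of $\mu_\PP$. The second equality is then the Stieltjes inversion formula.
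\end{proof}

\section{The spectrum carried by short edges}\label{sec:Short}

\subsection{One eigenvalue per edge}
For $A\subset E$, let $\partial A$ be the set of edges outside $A$ which share a vertex with an edge of $A$.

\begin{proposition}\label{prop:short}
Let $\cQ$ be a finite quantum graph, $I=[-\Lambda,\Lambda]$ and $P=\one_I(H_\cQ)$. Let $\delta>0$, and let $A$ be a set of edges with $L_e\le\delta$ and $L_ew_e\le\frac12$. Then
\[
\sum_{e\in A}\mu_e(I)\le(1+2\delta)|A|+2|\partial A|+(32\delta\Lambda+8\delta^4\Lambda^2)\rank P.
\]
\end{proposition}

\begin{proof}
Give the endpoints of the edges of $A$ independent heights $h(v)$, uniform in $[0,1]$, and put $h(v)=0$ at all other vertices. Call $e\in A$ \emph{flat} if the heights of its two endpoints differ by less than $\delta$. This has probability at most $2\delta$. So we can fix $h$ such that at most $2\delta|A|$ edges are flat. Orient each $e\in A$ as a bond $b_e$ with $h(o(b_e))\ge h(t(b_e))$.

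Let $Y$ be the subspace of those $f\in\Ran P$ such that:
\begin{itemize}
\item $L_ef_{b_e}'(0)=\ii f_{b_e}(0)$ for every $e\in A$;
\item $f_{b_e}(0)=0$ for every flat $e$;
\item $f$ vanishes at both ends of every edge of $\partial A$.
\end{itemize}
Its codimension in $\Ran P$ is at most $(1+2\delta)|A|+2|\partial A|$. We show that functions in $Y$ have little mass on $A$.

Let $f\in Y$, so that $\|\tau f\|\le\Lambda\|f\|$. Multiply the first identity in \eqref{e:current} by $h(v)$ and sum over $v$. Edges in $\partial A$ do not contribute, since their currents vanish. The other edges outside $A$ have height zero at both ends. Using the second identity in \eqref{e:current}, we get
\[
\sum_{e\in A}\big(h(o(b_e))-h(t(b_e))\big)\,j_{b_e}(f)=-\sum_{e\in A}h(t(b_e))\,\Im\langle f,\tau f\rangle_{L^2(e)}.
\]
By the definition of $Y$, we have $j_{b_e}(f)=|f_{b_e}(0)|^2/L_e$, and this vanishes on flat edges. Therefore
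\begin{equation}\label{e:small}
\delta\sum_{e\in A}\frac{|f_{b_e}(0)|^2}{L_e}\le\Lambda\|f\|^2.
\end{equation}

On the bond $b_e$ we have $f(x)=f(0)+xf'(0)+\int_0^x(x-s)(Wf-\tau f)(s)\,\dd s$. Hence
\[
\sup_e|f|\le2|f_{b_e}(0)|+\tfrac12\sup_e|f|+L_e^{3/2}\|\tau f\|_{L^2(e)},
\]
and so $\|f\|_{L^2(e)}^2\le32L_e|f_{b_e}(0)|^2+8L_e^4\|\tau f\|_{L^2(e)}^2$. Summing over $A$ and using \eqref{e:small}, we obtain
\[
\|\one_Af\|^2\le(32\delta\Lambda+8\delta^4\Lambda^2)\|f\|^2\qquad(f\in Y).
\]
Finally, $\sum_{e\in A}\mu_e(I)=\sum_k\|\one_Af_k\|^2$ for any orthonormal basis $(f_k)$ of $\Ran P$. We choose one which extends an orthonormal basis of $Y$, and bound each of the remaining terms by $1$.
\end{proof}

\subsection{The limit points}

\begin{proof}[Proof of Theorem~\ref{th:defect}]
Fix $\chi\in C_c(\R)$ with $0\le\chi\le1$, supported in $I=[-\Lambda,\Lambda]$. Constants may depend on $\Lambda$, and on the bounds for $|E_N|/\cL_N$ and $\int|W_N|/\cL_N$. They do not depend on $N$, on $\delta$, or on the vertex conditions. By Lemma~\ref{lem:comp},
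\begin{equation}\label{e:mue}
\mu_e(I)\le C\big(1+L_e+\sqrt{L_ew_e}\big).
\end{equation}
Thus $\rank\one_I(H_{\cQ_N})=O(\cL_N)$, which gives relative compactness. Moreover,
\begin{equation}\label{e:dom}
X_\chi\le C\big(L_{e_0}^{-1}+1+\sqrt{w_{e_0}/L_{e_0}}\big),
\end{equation}
and the last term is bounded in $L^2(\nu_N)$, hence uniformly integrable. As in Section~\ref{sec:Conv}, $X_\chi$ converges in law. So \eqref{e:means} and Fatou's lemma give $\liminf_N\mu_{\cQ_N}(\chi)\ge\mu_\PP(\chi)$.

\smallskip
\emph{The upper bound.} Let $0<\delta\le1$. Split the edges of length at most $\delta$ into the set $A$ where $L_ew_e\le\frac12$ and the remaining set $A'$. For $e\in A'$, \eqref{e:mue} gives $1+\mu_e(I)\le CL_ew_e\le C\delta w_e$. Hence
\begin{equation}\label{e:Aprime}
|A'|+\sum_{e\in A'}\mu_e(I)\le C\delta\cL_N.
\end{equation}
By \eqref{e:dom}, $X_\chi\one_{\{L_{e_0}>\delta\}}$ is uniformly integrable. So the edges longer than $\delta$ contribute at most $\mu_\PP(\chi)$ to $\limsup_N\mu_{\cQ_N}(\chi)$.

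Let $\Omega_\delta$ be the closed event that $e_0$ shares a vertex with an edge of length at most $\delta$. The number of edges of $\partial A$ longer than $\delta$ is at most $\cL_N\EE_N[\min(\delta^{-1},L_{e_0}^{-1})\one_{\Omega_\delta}]$, and the other edges of $\partial A$ lie in $A'$. By the Portmanteau theorem,
\[
\limsup_N|\partial A|/\cL_N\le\eta(\delta)+C\delta,\qquad\eta(\delta):=\EE\big[L_{e_0}^{-1}\one_{\Omega_\delta}\big].
\]
Since $\EE[L_{e_0}^{-1}]<\infty$ and the limit is locally finite, $\eta(\delta)\to0$ as $\delta\to0$. Proposition~\ref{prop:short} now gives
\[
\limsup_N\mu_{\cQ_N}(\chi)\le\mu_\PP(\chi)+(1+2\delta)\theta(\delta)+2\eta(\delta)+C\delta.
\]
Let $\delta\to0$. Every limit point $\mu$ then satisfies $0\le\mu(\chi)-\mu_\PP(\chi)\le\theta$ for all such $\chi$. This proves the first assertion.

\smallskip
\emph{The converse.} Let $\sigma\ge0$ with $\sigma(\R)\le\theta$. We may assume $\theta>0$. Since $\min(k,L_{e_0}^{-1})$ is bounded and continuous, we can choose $N_1<N_2<\cdots$ such that
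\[
\frac{\#\{e\in E_{N_k}:L_e\le1/k\}}{\cL_{N_k}}\to\theta,\qquad\EE_{N_k}\big[L_{e_0}^{-1}\one_{\{L_{e_0}>1/k\}}\big]\le\EE[L_{e_0}^{-1}]+\frac1k.
\]
The variables $L_{e_0}^{-1}\one_{\{L_{e_0}>1/k\}}$ under $\nu_{N_k}$ converge in law to $L_{e_0}^{-1}$. By the second property, they are uniformly integrable.

Let $A_k$ and $A_k'$ be the sets above for $N=N_k$ and $\delta=1/k$, and let $Z_k$ be the set of their endpoints. The sets $Z_k$ are negligible, and non-empty for large $k$. Since the graphs are connected, this forces $|E_{N_k}|\to\infty$, and hence $\cL_{N_k}\to\infty$. Also $|A_k|/\cL_{N_k}\to\theta$, by \eqref{e:Aprime}. We can therefore choose subsets $D_k\subset A_k$ and numbers $\lambda_e\in[-k,k]$ such that $\cL_{N_k}^{-1}\sum_{e\in D_k}\delta_{\lambda_e}\to\sigma$ vaguely.

Define a variant by decoupling all edges at $Z_k$. Use Dirichlet conditions there, except at one end of each $e\in D_k$, where we choose the condition that makes $\lambda_e$ an eigenvalue of $e$. By Lemma~\ref{lem:comp}(ii), the edges of $A_k$ have no Dirichlet eigenvalue in $(-\infty,k]$. By interlacing, $\lambda_e$ is the only eigenvalue of $e\in D_k$ in that range. So the contribution of $A_k$ to the ESM tends to $\sigma$. That of $A_k'$ tends to $0$, by \eqref{e:Aprime}.

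The other edges contribute the mean of $X_\chi\one_{\{L_{e_0}>1/k\}}$, computed in the variant. This variable converges in law to $X_\chi$ under $\PP$, because the variant still converges to $\PP$. It is uniformly integrable by \eqref{e:dom}. So its mean tends to $\mu_\PP(\chi)$, and the ESM converge to $\mu_\PP+\sigma$ along $(N_k)$.
\end{proof}

\section{The case of Kirchhoff conditions}\label{sec:Kir}

\subsection{The form domain}
All graphs in this section are Kirchhoff graphs. If $\Gamma$ is a connected subset of the graph containing $\bx$, then $|f(\bx)|\le|f(\by)|+\int_\Gamma|f'|$ for $\by\in\Gamma$. We can take $\Gamma$ of any length less than $\cL(\cQ)$. Averaging over $\by$ gives
\begin{equation}\label{e:sob}
|f(\bx)|^2\le2\ell^{-1}\|f\|^2+2\ell\|f'\|^2\qquad(f\in\cF,\ 0<\ell<\cL(\cQ)).
\end{equation}
Apply this with $\ell=\Lambda^{-1/2}$ on the range of $\one_{[0,\Lambda]}(H_\cQ)$. By \eqref{e:eval}, we get
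\begin{equation}\label{e:weyl}
\mu_\bx([0,\Lambda])\le4\sqrt\Lambda\qquad\text{for }\Lambda>\cL(\cQ)^{-2}.
\end{equation}

Let $\cF_0\subset\cF$ be the closure of the functions supported on finitely many edges. We say that $f$ \emph{vanishes at infinity} if, for each $t>0$, the set $\{|f|\ge t\}$ meets only finitely many edges. For $W=0$ the next lemma is due to \cite{KMN}. We include a proof that allows a potential.

\begin{lemma}\label{lem:ends}
A function $f\in\cF$ belongs to $\cF_0$ if and only if it vanishes at infinity. We have $\cF=\cF_0$ if and only if $\cQ$ has no end of finite volume.
\end{lemma}

\begin{proof}
It suffices to consider real $f$. By \eqref{e:sob}, convergence in $\cF$ is uniform, so elements of $\cF_0$ vanish at infinity. Conversely, if $f$ vanishes at infinity, then $\operatorname{sign}(f)\max(|f|-t,0)$ is supported on finitely many edges. It tends to $f$ in $\cF$ as $t\downarrow0$, by dominated convergence.

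Suppose there is an end of finite volume. Take $f=1$ on the corresponding component, $f=0$ on the other components, and $f$ affine on the deleted edges. Then $f\in\cF\setminus\cF_0$.

Suppose there is no such end, and let $f\in\cF$ and $t>0$. The set $\{|f|>t/2\}$ has finite length, so the coarea formula gives
\[
\int_{t/2}^t\#\{|f|=s\}\,\dd s\le\int_{\{|f|>t/2\}}|f'|<\infty.
\]
Choose $s\in(t/2,t)$ whose level set is finite and contains no vertex, and delete the edges which meet it. Finitely many components remain, and $|f|-s$ has constant sign on each. On a component where $|f|>s$, we have $\int(1+W)\le s^{-2}\|f\|_\cF^2$, so this component has finitely many edges. Thus $f$ vanishes at infinity.
\end{proof}

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(b)} in Theorem~\ref{th:kir}]
Let $\mathbf K$ be the set of rooted Kirchhoff graphs with no end of finite volume. It contains the finite ones. We claim that Theorem~\ref{th:cont} also holds on $\mathbf K$. By the Lax-Milgram theorem and Lemma~\ref{lem:green}, $G_z(\cdot,\bx)$ is the unique $g\in\cF$ with
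\begin{equation}\label{e:weak}
q(g,\varphi)-\bar z\langle g,\varphi\rangle=\varphi(\bx)\qquad\text{for all }\varphi\in\cF.
\end{equation}
Repeat the proof of Theorem~\ref{th:cont} up to the construction of the subsequential limit $g$ of the functions $g_n$. Taking $\varphi=g_n$ in \eqref{e:weak} shows that $\|g_n\|_\cF$ is bounded. So $g\in\cF$, by Fatou's lemma. Integration by parts shows that $g$ satisfies \eqref{e:weak}, with $\bx=\bx_0$, whenever $\varphi$ is supported on finitely many edges. By Lemma~\ref{lem:ends}, it does so for all $\varphi\in\cF$. Hence $g=G_z(\cdot,\bx_0)$, and the rest of the proof is unchanged.

The measures $\nu_N$ and $\PP$ are carried by $\mathbf K$, so $\mu_{\bx_0}(\chi)$ converges in law. It is uniformly bounded, by \eqref{e:weyl} and $\inf_N\cL_N>0$. Therefore its mean $\mu_{\cQ_N}(\chi)$ tends to $\mu_\PP(\chi)$.
\end{proof}

\subsection{Free and wired approximations}
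For a closed subspace $Y\subset\cF$, let
\[
m_Y(\bx)=\sup\{|f(\bx)|^2:f\in Y,\ \|f\|_\cF\le1\}.
\]
This equals $\sum_k|f_k(\bx)|^2$ for any $\cF$-orthonormal basis $(f_k)$ of $Y$. Since $\|f_k\|\le1$, we have
\begin{equation}\label{e:codim}
0\le\int_\cG(m_Y-m_{Y'})\le\dim(Y/Y')\qquad\text{if }Y'\subset Y.
\end{equation}
Let $m=m_\cF(\bx_0)$ and $m^0=m_{\cF_0}(\bx_0)$, regarded as functions of the rooted graph. By \eqref{e:eval} and monotone convergence, $m=\int(1+\lambda)^{-1}\dd\mu_{\bx_0}$. For a finite graph we put
\[
T(\cQ)=\int_\R\frac{\dd\mu_\cQ(\lambda)}{1+\lambda}=\frac1{\cL(\cQ)}\int_\cG m_\cF.
\]
By \eqref{e:weyl}, if the ESM of a Benjamini-Schramm convergent sequence tend vaguely to $\mu$, then $T$ tends to $\int(1+\lambda)^{-1}\dd\mu$ along this sequence.

\begin{proof}[End of the proof of Theorem~\ref{th:kir}]
Suppose (a) fails, and fix finite Kirchhoff graphs $\cQ_N\to\PP$.

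\smallskip
\emph{Step 1: $\EE[m^0]<\EE[m]$.} A function supported on finitely many edges can be moved to nearby graphs by rescaling, so $m^0$ is lower semicontinuous. By \eqref{e:sob}, $m^0=m\le C$ on all $\cQ_N$. Hence $m^0\le C$ almost surely. If $\cQ$ has an end of finite volume, there is a unit vector $f\in\cF$ orthogonal to $\cF_0$, and $m_\cF-m_{\cF_0}\ge|f|^2$. So $\int_e(m_\cF-m_{\cF_0})>0$ for some edge $e$. By Lemma~\ref{lem:mtp}, $m>m^0$ with positive probability.

\smallskip
\emph{Step 2: a wired sequence.} For $\delta>0$, let $Z^\delta$ be the set of endpoints of the edges shorter than $\delta$. Let $Y^\delta=\{f\in\cF:f=0\text{ on }Z^\delta\}$ and $m^{\mathrm w}_\delta=m_{Y^\delta}(\bx_0)$. For $f\in Y^\delta$, we have $\sup_e|f|\le C_\delta\|f\|_{H^1(e)}$ on every edge, since $f$ vanishes at the ends of the short ones. So $f$ vanishes at infinity. Thus $Y^\delta\subset\cF_0$ and $m_\delta^{\mathrm w}\le m^0$.

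The function $m_\delta^{\mathrm w}$ is upper semicontinuous. Indeed, along a convergent sequence of rooted graphs, the maximizers have a subsequence which converges on every edge, weakly in $H^1$ and uniformly. The limit has $\cF$-norm at most $1$. It vanishes on $Z^\delta$, because the condition $L_e<\delta$ is open. The Portmanteau theorem, applied to $\min(m^{\mathrm w}_\delta,C)$, lets us choose $N_1<N_2<\cdots$ with
\[
\EE_{N_k}[m^{\mathrm w}_{1/k}]\le\EE[m^0]+1/k.
\]
An end of finite volume contains arbitrarily short edges. So we may also assume that the set $Z=Z^{1/k}$ of $\cQ_{N_k}$ is non-empty.

Take $p$ copies of $\cQ_{N_k}$, and for each $v\in Z$ identify the $p$ copies of $v$. To avoid multiple edges, subdivide the edges with both ends in $Z$. This gives a connected Kirchhoff graph $\cQ_k^{\mathrm w}$. By Lemma~\ref{lem:negl}, $\cQ_k^{\mathrm w}\to\PP$ for any choice of $p=p_k$. The form domain of $\cQ_k^{\mathrm w}$ contains the direct sum of $p$ copies of $Y^{1/k}$, with codimension $|Z|$. By \eqref{e:codim},
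\[
T(\cQ_k^{\mathrm w})\le\EE_{N_k}[m^{\mathrm w}_{1/k}]+\frac{|Z|}{p\,\cL_{N_k}}.
\]
For $p_k$ large enough we get $\limsup_kT(\cQ_k^{\mathrm w})\le\EE[m^0]$. Since $\int(1+\lambda)^{-1}\dd\mu_\PP=\EE[m]$, Step 1 shows that (b) fails.

\smallskip
\emph{Step 3: a free sequence.} Now assume also that $\cL(\cQ)=\infty$ almost surely. Then $m\le2$ almost surely, by \eqref{e:sob}. If $L_{e_0}>\delta$, delete all edges shorter than $\delta$, and let $m_\delta^{\mathrm f}$ be the value of $m$ for the component of the root. Otherwise put $m_\delta^{\mathrm f}=0$. Restricting test functions shows that $m_\delta^{\mathrm f}\ge m\one_{\{L_{e_0}>\delta\}}$.

This component has no end of finite volume, so test functions supported on finitely many edges suffice to compute $m_\delta^{\mathrm f}$. Moreover, an edge deleted from a given graph is also deleted from all sufficiently close graphs. Hence $m_\delta^{\mathrm f}$ is lower semicontinuous. We can therefore choose a new subsequence $(N_k)$ with
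\begin{equation}\label{e:free}
\liminf_k\EE_{N_k}\big[\min(m^{\mathrm f}_{1/k},2)\big]\ge\EE[m].
\end{equation}

Delete the edges shorter than $1/k$ from $\cQ_{N_k}$. Given $\ell$, take $r$ large and then $k$ large. With probability close to $1$, the ball $B_r$ has total length above $\ell$ and contains no deleted edge. So there are $\ell_k\to\infty$ such that the components longer than $\ell_k$ carry a proportion $1-o(1)$ of $\cL_{N_k}$. Keep only these components. Pick one vertex in each, and identify the chosen vertices to obtain a connected Kirchhoff graph $\cQ_k^{\mathrm f}$.

There are at most $\cL_{N_k}/\ell_k$ chosen vertices. Thus $\cQ_k^{\mathrm f}\to\PP$ by Lemma~\ref{lem:negl}. By \eqref{e:codim}, the identification lowers $\int m_\cF$ by at most $\cL_{N_k}/\ell_k$. So \eqref{e:free} gives $\liminf_kT(\cQ_k^{\mathrm f})\ge\EE[m]$. The sequence which alternates between $\cQ_k^{\mathrm w}$ and $\cQ_k^{\mathrm f}$ converges to $\PP$, and $T$ does not converge along it. Its ESM therefore have no vague limit.
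\end{proof}

These constructions only copy, subdivide, delete and glue edges. In particular, they preserve the class of graphs with $W=0$.

\section{Examples}\label{sec:Ex}

\subsection{Graphs with random data}
Let $G_N$ be connected graphs with $|E_N|\to\infty$, which converge locally when rooted at a uniformly chosen bond. The giant components of supercritical sparse Erd\H{o}s-R\'enyi graphs are an example. Give the edges i.i.d.\ data $(L_e,W|_e)$, with a law invariant under reversal, such that $L_e+\int_eW_-$ has finite mean. Let the $U_v$ be Kirchhoff, or Haar distributed and independent of each other and of the edge data.

Let $\Phi$ be a bounded continuous function of $B_r$. The variables $\int_0^{L_b}\Phi(\cQ_N,(b,x))\,\dd x$ are uniformly integrable, and independent for distant bonds. Two random bonds are distant with probability tending to $1$. The weak law of large numbers then shows that $\nu_N$ converges in probability to a deterministic $\PP$. It also applies to $\cL_N$, to $\int(W_N)_-$ and to $\#\{e:L_e\le\delta\}$, each divided by $|E_N|$. So every subsequence has a further subsequence along which the hypotheses of Corollary~\ref{cor:main} hold almost surely. Hence $\mu_{\cQ_N}\to\mu_\PP$ vaguely in probability. Nothing is assumed about the law of $L_e$ near $0$.

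\subsection{Short edges}
Take a cycle made of $N$ edges of length $1$ followed by $N$ edges of length $1/N$, with $W=0$. The limit is the equilateral line, and $\theta=1$. With Neumann conditions $U_v=\mathrm{Id}$, each short edge carries the eigenvalue $0$, and $\mu_{\cQ_N}\to\mu_\PP+\delta_0$. With Kirchhoff conditions, $\mu_{\cQ_N}\to\mu_\PP$ by Theorem~\ref{th:kir}. So a particular sequence with $\theta>0$ may satisfy \eqref{e:goal}, which is why Theorem~\ref{th:main}(ii) refers to variants.

\subsection{Concentrated potentials}
The $L^1$ bound in Corollary~\ref{cor:main} cannot be replaced by an $L^p$ bound with $0<p<1$. On $[0,1]$, place $\delta$-potentials of strength $s$ at the points $j/N$, $0<j<N$, and of strength $-4N$ at the midpoints of the $N$ resulting intervals. For $s=+\infty$, each interval carries a tent function with eigenvalue $0$. So for large $s$ there are at least $N$ Dirichlet eigenvalues in $(-1,1)$. This remains true when the $\delta$-potentials are replaced by sufficiently narrow bumps, and these can be chosen with $\int|W|^p\le1/N$.

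Put this potential on one edge of a cycle of $N$ unit edges with Kirchhoff conditions, and let $W=0$ elsewhere. The limit is the free line and $\theta=0$, but \eqref{e:W} fails. Hence so does \eqref{e:goal}.

\subsection{A comb}
To each vertex of a cycle of $N$ unit edges, attach a path with edge lengths $2^{-1},\dots,2^{-N}$. Take $W=0$ and Kirchhoff conditions. The limit is a comb of infinite length, with degrees at most $3$, whose teeth are ends of finite volume. By Theorem~\ref{th:kir}, it is the limit of a sequence of Kirchhoff Laplacians whose ESM diverge.

The form domains $\cF_0\neq\cF$ give two distinct self-adjoint extensions of $H^0$. On the other hand, $\EE[L_{e_0}^{-p}]<\infty$ for every $p<1$. So the exponent in Theorem~\ref{th:sa} is optimal.

\appendix
\section{Properties of the Green's kernel}\label{sec:App}

\begin{lemma}\label{lem:edge}
The estimate \eqref{e:edge} holds.
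\end{lemma}

\begin{proof}
Cover $e$ by subintervals $J$ of length $\ell=1/(2k)$. With norms taken in $L^2(J)$ and an absolute constant $c$, we have
\[
\sup_J|f|\le\ell^{-1/2}\|f\|+\ell\sup_J|f'|,\qquad\sup_J|f'|\le c\,\ell^{-3/2}\|f\|+\int_J|f''|.
\]
Also $\int_J|f''|\le w_e\sup_J|f|+\ell^{1/2}\|\tau f\|$. Since $\ell w_e\le\frac12$, these three inequalities give the claim.
\end{proof}

The next lemma extends facts from \cite[Section 7 and Appendix A]{AISW} to our setting.

\begin{lemma}\label{lem:green}
Let $H$ be a self-adjoint extension of $H^0$. Let $\bx$ lie on an edge $e$ with $\kappa_e\le k$, and let $z\in\C\setminus\R$.
\begin{enumerate}[\rm(i)]
\item There is a unique $g_{z,\bx}\in L^2(\cG)$ with $\langle g_{z,\bx},(H-\bar z)\varphi\rangle=\varphi(\bx)$ for all $\varphi$ in the domain of $H$. It satisfies $\|g_{z,\bx}\|\le C(z,k)$ and the vertex conditions. It is the sum of the Dirichlet Green's function of $e$ with pole $\bx$ and a function which solves $\tau u=zu$ on every edge.
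\item The function $G_z(\by,\bx)=g_{z,\bx}(\by)$ is the integral kernel of $(H-z)^{-1}$. There is a measure $\mu_\bx$, with $\int(1+\lambda^2)^{-1}\dd\mu_\bx=\|g_{\ii,\bx}\|^2$, such that \eqref{e:mu} holds and
\begin{equation}\label{e:eval}
\int_\R|\psi|^2\,\dd\mu_\bx=\sup_{\|f\|\le1}|(\psi(H)f)(\bx)|^2
\end{equation}
for all bounded Borel functions $\psi$ with compact support.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{e:edge}, the functional $f\mapsto((H-\bar z)^{-1}f)(\bx)$ has norm at most $C(z,k)$. We let $g_{z,\bx}$ represent it. Testing with $\varphi$ supported inside an edge shows that its difference $u$ with the Dirichlet Green's function is a weak solution of $\tau u=zu$, hence a solution. Testing with $\varphi$ supported near a vertex gives the vertex conditions.

(ii) The kernel of $(H-\bar z)^{-1}$ at $(\bx,\by)$ is $\overline{g_{z,\bx}(\by)}$, and taking adjoints gives the first claim. The bound on derivatives in \eqref{e:edge} shows that $\bx\mapsto g_{z,\bx}$ is continuous in $L^2$ along $e$. With the decomposition in (i), it follows that $G_z$ is continuous on $e\times e$. Hence $G_{\bar z}(\bx,\bx)=\overline{G_z(\bx,\bx)}$.

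The resolvent identity reads $g_{z',\bx}-g_{z,\bx}=(z'-z)(H-z')^{-1}g_{z,\bx}$. Evaluating it at $\bx$ with $z'=\bar z$ gives $\Im G_z(\bx,\bx)=\Im z\,\|g_{z,\bx}\|^2$. It also gives $g_{z,\bx}=(H-\ii)(H-z)^{-1}g_{\ii,\bx}$. Define $\mu_\bx$ as $1+\lambda^2$ times the spectral measure of the vector $g_{\ii,\bx}$. The first formula in \eqref{e:mu} follows.

Next, $(\psi(H)f)(\bx)=\langle g_{\ii,\bx},(H+\ii)\psi(H)f\rangle$, which gives \eqref{e:eval}. It also shows that $\chi(H)$ has the continuous kernel $\langle g_{\ii,\bx},(1+H^2)\chi(H)g_{\ii,\by}\rangle$ for $\chi\in C_c(\R)$. This is the second formula in \eqref{e:mu}. Finally, integrating \eqref{e:eval} over $e$ gives $\mu_e(|\psi|^2)=\|\one_e\psi(H)\|_{\mathrm{HS}}^2$. This is the third formula, which extends to all bounded Borel $\chi\ge0$ by monotone convergence.
\end{proof}

\end{document}
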